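# A short proof of the G-ham sandwich theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Simon's $G$-ham sandwich theorem over $\mathbb R$, $\mathbb C$ and $\mathbb H$ from Weierstrass approximation and the basic properties of the ordinary Brouwer degree. No Borsuk–Ulam type theorem is assumed. The main step is to add high powers of the coordinates to an equivariant polynomial map. The resulting map has finitely many zeros, and we count them by orbits. The same proof gives Simon's coset theorem and the extension to fixed-point-free representations that he conjectured.

## 1. Introduction

### The theorem

Let $V$ and $W$ be finite-dimensional real Euclidean spaces. A *$W$-valued mass distribution* on $V$ is a countably additive $W$-valued Borel measure $\mu$ that vanishes on all Borel subsets of real affine hyperplanes and has $\mu(V)\ne0$.

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, and let $G$ be a nontrivial finite subgroup of the unit sphere of $\mathbb F$. For a unit vector $a\in\mathbb F^n$ and $b\in\mathbb F$, the *$G$-Voronoi partition* of $\mathbb F^n$ consists of the cells

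$$\mathcal R_g(a,b)=\{x:\ |x-\bar ba-ga|\le |x-\bar ba-ha|\ \text{ for all }h\in G\},\qquad g\in G.$$

**Theorem A** (Simon [1, Theorem 1]). *Let $\mu_1,\dots,\mu_n$ be $\mathbb F$-valued mass distributions on $\mathbb F^n$, and let $\varphi_1,\dots,\varphi_n\in\operatorname{Aut}(G)$. Then some $G$-Voronoi partition satisfies*

$$\sum_{g\in G}\varphi_i(g)^{-1}\mu_i(\mathcal R_g)=0\qquad(1\le i\le n).$$

The proof is easiest to write without reference to $\mathbb F$, so we prove the following more general statement.

**Theorem B.** *Let a nontrivial finite group $G$ act orthogonally on Euclidean spaces $V$ and $W$ of the same positive dimension, freely on the nonzero vectors of each. Let $\mu$ be a $W$-valued mass distribution on $V$. Then there are a unit vector $a\in V$ and a real number $b\le0$ such that the Voronoi cells $\mathcal R_g$ of the points $ba+ga$, $g\in G$, satisfy*

$$\sum_{g\in G}g^{-1}\mu(\mathcal R_g)=0 .$$

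To obtain Theorem A, take $V=W=\mathbb F^n$ and $\mu=(\mu_1,\dots,\mu_n)$. Let $g$ act on $V$ by left multiplication and on $W$ by $(w_i)\mapsto(\varphi_i(g)w_i)$. Both actions are orthogonal. They are free on nonzero vectors because $\mathbb F$ is a division algebra and each $\varphi_i$ is injective.

### Earlier proofs

Simon [1] parametrizes the partitions, including degenerate ones, by the unit sphere of $\mathbb F^{n+1}$, and deletes an invariant subset to ensure continuity. He then reduces the theorem to the classical fact that a map between spheres of equal dimension, equivariant for free actions of a nontrivial finite cyclic group, has nonzero degree. He quotes this fact as a consequence of the fundamental groups and cohomology rings of lens spaces. His later paper [2] treats the complex case, and more general fan partitions, with Chern classes.

One can quote Dold's theorem [3] instead, but the quoted result again contains the difficulty. The proofs of that input known to me use one of three methods:

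1. the cohomology of orbit spaces, as in [4];
2. fixed-point indices, or traces on equivariant chain complexes [3], [5, §6.2], most recently in [6];
3. equivariant extension or general position, followed by counting orbits of zeros: see [7] for the antipodal action and [8] in general.

For the antipodal action there are also algebraic proofs, which combine polynomial approximation with a parity theorem for forms of odd degree (see [9]). These do not cover groups of odd order, which Theorem A includes.

### What is new

The contribution is the proof. The statement of the lemma in Section 3 is classical, but I have not found the argument given here in the literature. We approximate an equivariant map by an equivariant polynomial map and add one explicit term,

$$(z_1^{d_1},\dots,z_N^{d_N}),$$

with large exponents in suitable residue classes. This term does three jobs:

- it intertwines the two group actions;
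- it determines the degree at infinity;
- it makes the zero set finite.

The third point removes the general position step from method 3. The zeros need not be regular, and nothing is chosen generically. The argument uses no quotient spaces, invariant triangulations, chain complexes or Lefschetz theory. Its only topological input is the ordinary degree, which involves no group action. This is the sense in which the proof is simpler than the earlier ones.

Several ingredients are borrowed. Counting orbits of zeros against a model map comes from method 3, and power maps are the usual models. Symmetric polynomial approximation is used in the algebraic proofs. The finiteness argument is the standard leading-term criterion [10, Ch. 5, §3]. The homotopy in Section 4 corresponds to a disc that occurs inside Simon's proof. Using that disc as the whole parameter space makes his deleted set unnecessary.

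## 2. The facts about degree that we use

Let $\Sigma$ be the boundary of a ball in $\mathbb R^D$. A continuous map $f:\Sigma\to\mathbb R^D\setminus\{0\}$ has an integer Brouwer degree $\deg(f,\Sigma)$. For $D=1$ and $\Sigma=\{u<v\}$ it is $\frac12(\operatorname{sgn}f(v)-\operatorname{sgn}f(u))$. We use three textbook properties [11, Ch. 1].

**(D1)** The degree is invariant under homotopies that avoid $0$, and constant maps have degree $0$. In particular, if $|f_1-f|<|f|$ on $\Sigma$, then $f_1$ and $f$ have the same degree.

**(D2)** Suppose $Q$ is continuous on the closed ball and has finitely many zeros, none on $\Sigma$. Then $\deg(Q,\Sigma)$ is the sum of the indices of the zeros. The *index* of a zero is the degree of $Q$ on a small sphere around it. If $Q$ is $C^1$ with positive Jacobian at a zero, the index is $1$.

**(D3)** Composing with an orthogonal map, in the source or the target, multiplies the degree by the determinant of that map.

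## 3. Adding high powers

**Lemma.** *Let $p$ be a prime. Let $T$ and $U$ be orthogonal maps of order $p$ on Euclidean spaces $V$ and $W$ of the same positive dimension, neither fixing a nonzero vector. Let $S$ be the unit sphere of $V$. If $f:S\to W\setminus\{0\}$ is continuous and $f\circ T=U\circ f$, then $f$ is not homotopic to a constant in $W\setminus\{0\}$.*

**Proof.** If $p=2$, then $T$ and $U$ are minus the identity, and we put $\mathbb K=\mathbb R$. If $p$ is odd, they have no real eigenvalues, so they are orthogonal sums of plane rotations, and we put $\mathbb K=\mathbb C$. In both cases we can identify $V$ and $W$ isometrically with $\mathbb K^N$ so that

$$T=\operatorname{diag}(\alpha_1,\dots,\alpha_N),\qquad U=\operatorname{diag}(\beta_1,\dots,\beta_N),$$

where all $\alpha_j,\beta_j$ are primitive $p$-th roots of unity. The real determinants of $T$ and $U$ are equal. We show that $p\nmid\deg(f,S)$, which suffices by (D1).

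Below, a *polynomial* is a polynomial over $\mathbb K$ in the $z_j$ and $\bar z_j$. For $\mathbb K=\mathbb R$, omit the conjugates.

*Step 1: the map $Q$.* Scale $f$ so that $|f|\ge2$ on $S$. By the Weierstrass theorem there is a polynomial map $P:\mathbb K^N\to\mathbb K^N$ with $|P-f|<1$ on $S$. Replace $P$ by

$$\frac1p\sum_{k=0}^{p-1}U^{-k}\circ P\circ T^k .$$

Since $f\circ T=U\circ f$, this preserves the inequality. It also gives $P\circ T=U\circ P$ on all of $\mathbb K^N$.

Let $e\ge0$ bound the total degrees of the components $P_j$. Choose integers $d_j>e$ with $\alpha_j^{d_j}=\beta_j$. Since $\beta_j\neq1$, no $d_j$ is divisible by $p$. Put

$$M(z)=(z_1^{d_1},\dots,z_N^{d_N}),\qquad Q=P+M .$$

Then $Q\circ T=U\circ Q$. On $S$ we have $|M|\le1$, so $|Q-f|<2\le|f|$. Thus $Q$ has no zero on $S$, and by (D1),

$$\deg(Q,S)=\deg(f,S).\tag{1}$$

*Step 2: the zero set $Z$ of $Q$ is finite.* On $Z$ we have

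$$z_j^{d_j}=-P_j(z),\qquad \bar z_j^{\,d_j}=-\overline{P_j(z)} .$$

So any monomial divisible by some $z_j^{d_j}$ or $\bar z_j^{\,d_j}$ agrees on $Z$ with a polynomial of smaller total degree. Only finitely many monomials are not of this kind. By induction on the total degree, these span the space of polynomial functions on $Z$, so that space has finite dimension. Polynomials take arbitrary prescribed values on any finite set of points. Hence the number of points of $Z$ is at most this dimension.

*Step 3: counting the zeros.* For $|z|\ge\sqrt N$ we have $|M(z)|\ge(|z|/\sqrt N)^{e+1}$, whereas $|P(z)|=O(|z|^e)$. Write $\mathbf 1=(1,\dots,1)$. On every sufficiently large sphere $\Sigma$ centred at $0$,

$$|Q-(M-\mathbf 1)|=|P+\mathbf 1|<|M-\mathbf 1| .$$

So $Q$ and $M-\mathbf 1$ have the same degree on $\Sigma$. The zeros of $M-\mathbf 1$ are the solutions of $z_1^{d_1}=\dots=z_N^{d_N}=1$, and the real Jacobian is positive at each. (For $\mathbb K=\mathbb R$ the $d_j$ are odd, so the only solution is $\mathbf 1$.) By (D2),

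$$\deg(Q,\Sigma)=\begin{cases}d_1\cdots d_N&\text{if }\mathbb K=\mathbb C,\\ 1&\text{if }\mathbb K=\mathbb R.\end{cases}\tag{2}$$

This number is not divisible by $p$.

By Step 2 and (D2), the difference $\deg(Q,\Sigma)-\deg(Q,S)$ is the sum of the indices of the zeros of $Q$ between $S$ and $\Sigma$. These zeros fall into $T$-orbits of size $p$. The index is constant on each orbit, by (D3) and the identity $Q=U\circ Q\circ T^{-1}$. So the difference is divisible by $p$. Together with (1) and (2), this gives $p\nmid\deg(f,S)$. ∎

## 4. Proof of Theorem B

We start with the partition centred at the origin and slide it away until one cell fills the space. Let $S$ be the unit sphere of $V$. For $a\in S$ and $0\le t\le1$, put

$$C_g(a,t)=\{x\in V:\ \langle tx+(1-t)a,\ ga-ha\rangle\ge0\ \text{ for all }h\in G\},$$

$$\Phi_t(a)=\sum_{g\in G}g^{-1}\mu\bigl(C_g(a,t)\bigr).$$

For $t>0$, let $b=1-1/t\le0$. Then $tx+(1-t)a=t(x-ba)$. Since all the vectors $ga$ have length $1$, the set $C_g(a,t)$ is the Voronoi cell of $ba+ga$. So it suffices to find a zero of $\Phi$ with $t>0$.

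*At $t=0$.* For $g\ne1$ we have $\langle a,ga\rangle<1$. Hence $C_1(a,0)=V$ and the other cells are empty. Thus $\Phi_0$ is the nonzero constant $\mu(V)$.

*At $t=1$.* The definition gives $C_g(ha,1)=C_{gh}(a,1)$. Therefore

$$\Phi_1(ha)=h\sum_{g\in G}(gh)^{-1}\mu\bigl(C_{gh}(a,1)\bigr)=h\,\Phi_1(a)\qquad(h\in G).$$

*Continuity.* A point $x$ lies in $C_g(a,t)$ exactly when $g$ maximizes $\langle tx+(1-t)a,ga\rangle$. Fix $(a,t)$. If $t>0$, the maximizer is unique for all $x$ outside finitely many hyperplanes, because the vectors $ga$ are distinct. If $t=0$, it is unique for every $x$. For a given $x$, a unique maximizer remains the unique maximizer under small changes of $(a,t)$.

So as $(a',t')\to(a,t)$, the indicator function of $C_g(a',t')$ converges to that of $C_g(a,t)$ outside finitely many hyperplanes. The positive and negative parts of the coordinates of $\mu$ are finite measures that vanish on hyperplanes. By bounded convergence, $\mu(C_g(a,t))$ is continuous on $S\times[0,1]$, and hence so is $\Phi$.

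*Conclusion.* Choose $h\in G$ of prime order, and let $T$ and $U$ be its actions on $V$ and $W$. If $\Phi$ had no zero, it would be a homotopy in $W\setminus\{0\}$ from a constant to $\Phi_1$, contradicting the Lemma. So $\Phi_t(a)=0$ for some $(a,t)$, and $t>0$ because $\Phi_0\ne0$. This proves Theorem B, and with it Theorem A. ∎

## 5. Further consequences of the proof

**The coset theorem** [1, Theorem 2]. Let $G$ be as in Theorem A, and let $H$ be a nontrivial subgroup with left cosets $g_1H,\dots,g_kH$. Let $\mu_1,\dots,\mu_n$ be $\mathbb F$-valued mass distributions on $V=\mathbb F^{kn}$, and let $\varphi_{\ell i}\in\operatorname{Aut}(H)$. Then some $G$-Voronoi partition satisfies

$$\sum_{h\in H}\varphi_{\ell i}(h)^{-1}\mu_i(\mathcal R_{g_\ell h})=0\qquad(1\le\ell\le k,\ 1\le i\le n).$$

To prove this, let $\Phi_t(a)\in W=\mathbb F^{kn}$ have these sums as its coordinates, with $C_g(a,t)$ in place of $\mathcal R_g$. Let $h\in H$ act on coordinate $(\ell,i)$ of $W$ by left multiplication by $\varphi_{\ell i}(h)$. As in Section 4, $\Phi$ is continuous and $\Phi_1$ is $H$-equivariant. The map $\Phi_0$ is constant. It is nonzero because, for the unique pair $(\ell,h)$ with $g_\ell h=1$, its $(\ell,i)$ coordinate is $\varphi_{\ell i}(h)^{-1}\mu_i(V)$. Now apply the Lemma to an element of $H$ of prime order.

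**Simon's conjectured extension.** In [1, §6.1], Simon conjectures the analogue of Theorem A for fixed-point-free irreducible representations $\rho_0,\rho_1,\dots,\rho_n$ of a finite group on a common space. For mass distributions, this is Theorem B with $V=\rho_0^{\oplus n}$ and $W=\rho_1\oplus\dots\oplus\rho_n$, each given an invariant inner product.

**The total mass.** Theorem B shows that in Theorem A only one of the $\mu_i$ needs nonzero total mass. The condition cannot be dropped entirely. On $\mathbb R$, the measure with density $xe^{-x^2}$ has

$$\mu([b,\infty))-\mu((-\infty,b])=e^{-b^2}\ne0$$

for every $b$.

## References

1. S. Simon, *Equivariant equipartitions: Ham sandwich theorems for finite subgroups of spheres*, arXiv:1109.0721.
2. S. Simon, *Measure equipartitions via finite Fourier analysis*, arXiv:1403.7094.
3. A. Dold, *Simple proofs of some Borsuk–Ulam results*, Contemp. Math. 19 (1983), 65–69.
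4. M. Singh, *A simple proof of the Borsuk–Ulam theorem for $\mathbb Z_p$-actions*, arXiv:1008.1134.
5. J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.
6. P. C. Pramanik, *A combinatorial Dold theorem with a combinatorial proof*, arXiv:2612.13068.
7. W. Gromes, *Ein einfacher Beweis des Satzes von Borsuk*, Math. Z. 178 (1981), 399–400.
8. A. Kushkuley and Z. Balanov, *Geometric Methods in Degree Theory for Equivariant Maps*, Lecture Notes in Math. 1632, Springer, 1996.
9. K. Goel, D. P. Patil and J. Verma, *Nullstellensätze and applications*, arXiv:1809.02818.
10. D. Cox, J. Little and D. O'Shea, *Ideals, Varieties, and Algorithms*, 4th ed., Springer, 2015.
11. K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.
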